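\documentclass[11pt, reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\arccot}{arccot}
\def\R{\mathbb R}
\def\Ga{\Gamma}
\def\ve{\varepsilon}
\def\geo{\partial_{\infty}}

\title{Ping-pong along one axis in Hadamard manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the quantitative Tits alternative of Dey, Kapovich
and Liu for negatively pinched Hadamard manifolds. If $f,g$ generate a
nonelementary discrete group, possibly with torsion, and $f$ is non-elliptic,
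then $f$ itself and a word $h$ of uniformly bounded length generate a free group
of rank two. This group is convex-cocompact for hyperbolic $f$. One argument,
based on triangle comparison and the Margulis lemma, covers all $f$.
\end{abstract}

\maketitle

\section{Introduction}

Fix $n\ge 2$ and $\kappa\ge 1$, and consider a Hadamard manifold $X$ of
dimension $n$ whose sectional curvatures lie in $[-\kappa^2,-1]$. The purpose of
this note is to give a short proof of the following form of the Tits
alternative.

\begin{theorem}\label{thm:main}
There is a constant $\mathcal L=\mathcal L(n,\kappa)$ with the following
property. Suppose that $\Ga=\langle f,g\rangle<\Isom(X)$ is discrete and
nonelementary, and that $f$ is non-elliptic. Then, for some word $h$ of length
at most $\mathcal L$ in $f^{\pm1},g^{\pm1}$, the group $\langle f,h\rangle$ is
free of rank two. If $f$ is hyperbolic, this group is convex-cocompact.
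\end{theorem}

Dey, Kapovich and Liu \cite{DKL} obtain this conclusion for
$\langle f^N,h\rangle$, with some $N\le\mathcal L$, assuming that $g$ is also
non-elliptic. Theorem \ref{thm:main} contains their result, with $N=1$.
Cavallucci and Sambusetti \cite{CS} carried the strategy of \cite{DKL} over to
torsion-free groups acting on packed Gromov-hyperbolic spaces with a convex
bicombing. They remark that one step of \cite{DKL} seems to use the absence of
torsion. Torsion is allowed in all of our arguments.

\medskip
The proof in \cite{DKL} treats large and small translation lengths of $f$
separately. It uses bisectors, convex hulls of Margulis tubes and cusps, a
Helly-type theorem, a volume count and a local-to-global principle for
quasigeodesics. We need neither the case distinction nor any of these tools.
Instead of playing $f$ against a conjugate of itself, we play it against an
auxiliary hyperbolic element $w$, and read everything from the projection to the
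axis $A$ of $w$. There are two steps.

\smallskip
{\bf Step 1.} Some word $w$ of bounded length translates at least as far as $f$
does, and at least as far as a prescribed constant. This is done in Section
\ref{sec:step1}.

{\bf Step 2.} If $fA\ne A$, then all the geodesics $f^kA$, $k\neq0$, project into
one interval of $A$, whose length is a bounded multiple of the translation length
of $w$. Hence $f$ plays ping-pong with $h=w^{4n+48}$. This is done in Section
\ref{sec:step2}.

\begin{remark}
1. The lower curvature bound enters only through the Margulis constant
$\ve\le1$. The proof gives $\mathcal L=O(n\,\ve^{-2}\log(2/\ve))$.

2. The proof applies equally to any finite generating set containing $f$.
\end{remark}

Several ingredients are known, and we prove them in full to keep the note
self-contained. Step 1 is a version of results of Breuillard and Fujiwara
\cite[Theorem 1.4, Lemma 1.7]{BF}; a point of minimal joint displacement is used
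for a similar purpose in \cite{BCG}. Lemma \ref{lem:jorgensen} follows the idea
of Martin's generalizations of J{\o}rgensen's inequality \cite{M1,M2}.
Proposition \ref{prop:overlap} is Delzant's weak acylindricity. For torsion-free
groups see \cite[Lemma 6.2]{WY} and the related estimate in \cite[\S4]{DKL}. With
torsion, it is stated in \cite[\S4.3]{FT}, where it is derived from a manuscript
in preparation. The proof of Lemma \ref{lem:table} is a form of Behrstock's
inequality \cite{Be}, which Mangahas \cite{Ma} used for ping-pong. The point of
this note is Lemma \ref{lem:orbit}, which controls all the powers of $f$ at once
and so makes these ingredients sufficient.

\section{Definitions and notation}

We write $d$ for the distance in $X$, $[x,y]$ for the segment from $x$ to $y$,
and $\geo X$ for the ideal boundary. A \emph{geodesic} $A$ is always complete and
parametrized by arc length. Its \emph{projection} is the function
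$P\colon X\to\R$ such that $A(P(x))$ is the point of $A$ nearest to $x$. The
function $P$ is $1$-Lipschitz, and it is constant on $[x,A(P(x))]$.

The displacement $x\mapsto d(x,\gamma x)$ of an isometry $\gamma$ is a convex
function. Its infimum $\tau(\gamma)$ is the \emph{translation length}. We call
$\gamma$ \emph{elliptic} if it fixes a point of $X$, and \emph{hyperbolic} if
$\tau(\gamma)>0$. A hyperbolic isometry $w$ preserves exactly one geodesic $A$,
its \emph{axis}. We orient the axis so that $wA(t)=A(t+\tau(w))$, and then
$P(wx)=P(x)+\tau(w)$ for all $x\in X$.

A discrete group of isometries is \emph{elementary} if it has a fixed point in
$X\cup\geo X$ or an invariant geodesic. It is \emph{convex-cocompact} if it is
finitely generated and its orbit maps to $X$ are quasiisometric embeddings. For a
finite set $S$ of isometries, $S^m$ is the set of products of $m$ elements of
$S$, and
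$$
L(S)=\inf_{x\in X}\,\max_{s\in S}d(x,sx).
$$

\section{Preliminary material}

\subsection{Isometries and elementary groups}

Besides basic comparison geometry, we use only the following standard facts; see
\cite{BGS} and \cite[\S3]{Bo}.

\begin{enumerate}
\item[(F1)] Nonzero powers of a non-elliptic isometry are non-elliptic. A
non-elliptic isometry preserving a geodesic is hyperbolic. A nonempty closed
convex set invariant under a hyperbolic isometry contains its axis.

\item[(F2)] The fixed set in $X$ of a finite group is a nonempty, complete,
connected, totally geodesic submanifold. An infinite discrete group has nonempty
limit set, and it is elementary exactly when this set has one or two points.

\item[(F3)] (Margulis lemma.) There is $\ve=\ve(n,\kappa)\in(0,1]$ such that
every discrete group generated by isometries moving a common point by less than
$\ve$ is virtually nilpotent, and therefore elementary.
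\end{enumerate}

We fix the constants $\eta$ and $c$ by
$$
\eta=\ve/7,\qquad \sinh c\,\sinh\eta=1 .
$$
Note that $3\eta<1<c$.

\subsection{A $\mathrm{CAT}(-1)$ computation}

\begin{lemma}\label{lem:close}
Let $A$ be a geodesic with projection $P$. If $P(y)+c\le t\le P(z)-c$, then
$A(t)$ is within $\eta$ of $[y,z]$.
\end{lemma}

\begin{proof}
Let $\Pi(r)=\arccot(\sinh r)$ be the angle of parallelism in $\mathbb H^2$. It
decreases with $r$, and $\Pi(c)+\Pi(\eta)=\pi/2$. By comparison with
$\mathbb H^2$, if $p\ne q$ and $\angle pqx\ge\pi/2$ (or $x=q$), then
$\angle qpx\le\Pi(d(p,q))$.

Put $p=A(t)$, and assume that $p\notin[y,z]$. Take for $q$ the points $A(P(y))$
and $A(P(z))$. We see that $[p,y]$ and $[p,z]$ make angles at most $\Pi(c)$ with
opposite directions of $A$. Hence $\angle ypz\ge\pi-2\Pi(c)=2\Pi(\eta)$. Now take
for $q$ the point of $[y,z]$ nearest to $p$. This gives
$\angle ypz\le\angle ypq+\angle qpz\le2\Pi(d(p,q))$. Thus $d(p,q)\le\eta$.
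\end{proof}

\subsection{Translates of an axis}

In this subsection $\Ga<\Isom(X)$ is discrete and $w\in\Ga$ is hyperbolic, with
translation length $\tau$, axis $A$ and projection $P$.

\begin{lemma}\label{lem:jorgensen}
Let $x\in X$. If $u\in\Ga$ moves each of the points $x,wx,\dots,w^{n+3}x$ by less
than $\ve$, then $uA=A$.
\end{lemma}

\begin{proof}
By (F3), the groups
$$
E_k=\langle\, w^{-j}uw^{j} : 0\le j\le k\,\rangle,\qquad 0\le k\le n+3,
$$
are elementary. Let $F_k$ be the fixed set of $E_k$ in $X$ if $E_k$ is finite,
and the limit set of $E_k$ otherwise. As $k$ increases, fixed sets shrink and
limit sets grow. By (F2), $F_k$ changes at most $n+2$ times: at most $n$ times by
dropping dimension, once when $E_k$ becomes infinite, and once by gaining a
second limit point. So $F_k=F_{k+1}=:F$ for some $k$.

Since $w^{-1}E_kw\subset E_{k+1}$, one of the sets $w^{-1}F$ and $F$ contains the
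other. Comparing dimensions or cardinalities gives $wF=F$. If $F\subset X$, then
$A\subset F$ by (F1), so $u$ fixes $A$ pointwise. If $F\subset\geo X$, then
$\langle u,w\rangle$ preserves $F$ and is elementary. By (F2), its limit set
consists of the two ends of $A$, so again $uA=A$.
\end{proof}

\begin{proposition}\label{prop:overlap}
Suppose that $\tau\ge c$. If $\gamma\in\Ga$ and $\gamma A\ne A$, then
$$
\diam P(\gamma A)\le(n+6)\tau .
$$
\end{proposition}

\begin{proof}
Put $A'=\gamma A$ and $T=(n+4)\tau$. If the inequality fails, then
$\diam P(A')>T+2c$. By Lemma \ref{lem:close}, a segment of $A$ of length $T$ lies
within $\eta$ of $A'$. Reparametrize the two geodesics so that
$d(A(0),A'(0))\le\eta$ and $d(A(T),A'(T'))\le\eta$ for some $T'\ge0$. Then
$|T-T'|\le2\eta$, so by convexity
$$
d(A(t),A'(t))\le3\eta,\qquad 0\le t\le T.
$$
Choose $w'=\gamma w^{\pm1}\gamma^{-1}$ so that $w'A'(t)=A'(t+\tau)$. For
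$0\le t\le T-\tau$,
$$
d(wA(t),w'A(t))\le d(A(t+\tau),A'(t+\tau))+d(A'(t),A(t))\le6\eta<\ve .
$$
Lemma \ref{lem:jorgensen}, applied to $u=w^{-1}w'$ and $x=A(0)$, shows that $w'$
preserves $A$. But the only geodesic preserved by $w'$ is $A'\neq A$.
\end{proof}

\section{Step 1: A short word with long translation}\label{sec:step1}

In this section $S$ is a finite symmetric generating set, containing $1$, of a
nonelementary discrete group. By (F3), $L(S)\ge\ve$. We obtain both parts of the
next proposition by applying the law of cosines at a point realizing $L(S)$.

\begin{proposition}\label{prop:long}
{\rm (1)} $L(S^m)\ge m\log\cosh L(S)$ for all $m\ge1$.

{\rm (2)} Some $w\in S^2$ has $\tau(w)\ge L(S)-5$.
\end{proposition}

\begin{proof}
The infimum $L=L(S)$ is attained at some $o\in X$, since otherwise a minimizing
sequence would accumulate at an ideal point fixed by $S$. The set
$S_0=\{s\in S: d(o,so)=L\}$ is symmetric. Let $v(x)\in T_oX$ be the unit vector
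pointing to $x$ (an arbitrary unit vector if $x=o$), and put $v_s=v(so)$.

For $s\in S_0$, the derivative of $d(x,sx)$ at $o$ in a direction $v$ equals
$-\langle v,v_s\rangle-\langle v,v_{s^{-1}}\rangle$. By the choice of $o$, these
derivatives are not all negative. Therefore
\begin{equation}\label{eq:obtuse}
\text{each unit vector $v$ has $\angle(v,v_s)\ge\pi/2$ for some $s\in S_0$.}
\end{equation}
Consider the $1$-Lipschitz function $\phi(x)=\log\cosh d(o,x)$. If $s\in S_0$ and
$\angle(v(x),v_s)\ge\theta$, where $0<\theta\le\pi/2$, then the law of cosines in
curvature $\le-1$ gives
$$
\cosh d(so,x)\ge\cosh L\,\cosh d(o,x)-\sinh L\,\sinh d(o,x)\cos\theta ,
$$
and hence
\begin{equation}\label{eq:gain}
\phi(s^{-1}x)\ge\phi(x)+\log\big((1-\cos\theta)\cosh L\big).
\end{equation}

(1) Start from any $x\in X$ and apply \eqref{eq:obtuse} and \eqref{eq:gain}, with
$\theta=\pi/2$, $m$ times. This yields $u\in S^m$ such that
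$d(x,ux)\ge\phi(ux)-\phi(x)\ge m\log\cosh L$.

(2) By \eqref{eq:obtuse}, there are $s,t\in S_0$ with $\angle(v_s,v_t)\ge\pi/2$.
One of the angles
$$
\angle(v_s,v_{s^{-1}}),\qquad \angle(v_{s^{-1}},v_{t^{-1}}),\qquad
\angle(v_{t^{-1}},v_t)
$$
is then at least $\pi/6$. Accordingly, let $(a,b)$ be $(s,s^{-1})$, $(s,t)$ or
$(t,t^{-1})$. Both $\angle(v_a,v_b)$ and $\angle(v_{a^{-1}},v_{b^{-1}})$ are at
least $\pi/6$, so every unit vector makes an angle at least $\pi/12$ with one
vector of each pair. Put $w=b^{-1}a$, take any $x\in X$, and apply
\eqref{eq:gain} with $\theta=\pi/12$ at the points $x$ and $ax$. Since
$(1-\cos\frac{\pi}{12})\cosh L\ge e^{L-5}$, we get
\begin{align*}
\max\{\phi(ax),\phi(bx)\}&\ge\phi(x)+L-5,\\
\max\{\phi(x),\phi(wx)\}&\ge\phi(ax)+L-5 .
\end{align*}
Let $D=d(x,wx)=d(ax,bx)$. The left sides are at most $\phi(ax)+D$ and
$\phi(x)+D$, respectively. Adding the two inequalities gives $D\ge L-5$.
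\end{proof}

Applying (1) to $S$ and then (2) to $S^m$, we obtain:

\begin{corollary}\label{cor:long}
For $m=\lceil (c+5)/\log\cosh\ve\rceil$, some $w\in S^{2m}$ has $\tau(w)\ge c$.
\end{corollary}

\section{Step 2: Ping-pong along the axis}\label{sec:step2}

Throughout this section, $f$ and $w$ belong to a discrete group, $f$ is
non-elliptic, and $w$ is hyperbolic with axis $A$ and projection $P$. We assume
that
\begin{equation}\label{eq:hyp}
\tau:=\tau(w)\ge\max\{c,\tau(f)\},\qquad fA\ne A,
\end{equation}
and we set
$$
R=(2n+22)\tau,\qquad h=w^{4n+48}.
$$
Observe that $f^kA\ne A$ for all $k\neq0$. Otherwise $A$ would be the axis of
$f^k$ by (F1), and $f$, which commutes with $f^k$, would preserve it. Thus
Proposition \ref{prop:overlap} bounds the size of each set $P(f^kA)$. The next
lemma bounds its position.

\begin{lemma}\label{lem:orbit}
For a suitable choice of the origin $x=A(0)$, we have $P(f^kA)\subset[-R,R]$ for
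all $k\ne0$.
\end{lemma}

\begin{proof}
The set $C=\{y\in X: d(y,fy)\le2\tau\}$ is convex and $f$-invariant, and it is
nonempty by \eqref{eq:hyp}. Choose $y\in C$ with $d(y,A)\le d(C,A)+\eta$, and let
the origin $x$ be the point of $A$ nearest to $y$. Fix $k\neq0$.

First we show that $T:=|P(f^ky)|\le(n+14)\tau$. We may assume that $T\ge2c$. By
Lemma \ref{lem:close}, a segment of $A$ of length $T-2c$ lies within $\eta$ of
$[y,f^ky]\subset C$. So $f$ moves the endpoints of this segment by at most
$2\tau+2\eta\le3\tau$, and
$$
\diam P(fA)\ge T-2c-6\tau\ge T-8\tau .
$$
The bound on $T$ follows from Proposition \ref{prop:overlap}.

Next we show that $|P(f^kx)-P(f^ky)|<2c$. If not, Lemma \ref{lem:close} gives a
point $p\in[f^ky,f^kx]$ within $\eta$ of some $A(t)$ with $|t-P(f^kx)|\ge c$.
Then $d(p,f^kx)\ge c-\eta$. Since $f^ky\in C$,
$$
d(C,A)\le d(f^ky,p)+\eta\le d(y,x)-c+2\eta\le d(C,A)-c+3\eta,
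$$
which contradicts $c>3\eta$.

Thus $|P(f^kx)|\le(n+16)\tau$. As $f^kx\in f^kA$, the lemma follows from
Proposition \ref{prop:overlap}.
\end{proof}

With this origin, the ping-pong sets are
$$
U=\{z\in X:|P(z)|\le R+\tau\},\qquad V=\{z\in X:|P(z)|\ge R+3\tau\}.
$$

\begin{lemma}\label{lem:table}
For all $k\ne0$, we have $h^kU\subset V$ and $f^kV\subset U$.
\end{lemma}

\begin{proof}
The first inclusion holds because $h$ shifts $P$ by $2R+4\tau$. For the second,
let $z\in V$ and let $q$ be the point of $f^{-k}A$ nearest to $z$. By Lemma
\ref{lem:orbit}, $|P(z)-P(q)|\ge3\tau\ge2c$. So, by Lemma \ref{lem:close}, some
$p\in[z,q]$ is within $\eta$ of $A$. The point $f^kp$ is within $\eta$ of $f^kA$,
and it lies on the shortest segment from $f^kz$ to $A$. Hence, by Lemma
\ref{lem:orbit} again, $|P(f^kz)|=|P(f^kp)|\le R+\eta$.
\end{proof}

\begin{theorem}\label{thm:free}
Under the assumptions \eqref{eq:hyp}, the group $\Phi=\langle f,h\rangle$ is free
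with basis $f,h$. If $f$ is hyperbolic, then $\Phi$ is convex-cocompact.
\end{theorem}

\begin{proof}
Consider a word $\gamma=a_1\cdots a_r$, $r\ge1$, whose syllables $a_i$ are
alternately nonzero powers of $f$ and of $h$. The origin $x$ and all the points
$f^kx$ lie in $U$, by Lemma \ref{lem:orbit}. Lemma \ref{lem:table} and induction
on $r$ give
\begin{equation}\label{eq:code}
\gamma x\in U\ \text{ if $a_1$ is a power of $f$},\qquad
\gamma x\in V\ \text{ if $a_1$ is a power of $h$}.
\end{equation}
In the second case $\gamma\neq1$, since $x\notin V$. In the first case $\gamma$
is either a nonzero power of $f$ or conjugate to a word of the second kind, so
again $\gamma\ne1$. This proves freeness.

Put $x_j=a_1\cdots a_jx$, with $x_0=x$. For $0<j<r$, the isometry
$(a_1\cdots a_j)^{-1}$ sends $x_j$ to $x$. By \eqref{eq:code}, it sends one of
$x_0,x_r$ into $U$ and the other into $V$. By Lemma \ref{lem:close}, every
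segment from $U$ to $V$ passes within $\eta$ of one of the points
$A(\pm(R+2\tau))$. Hence each $x_j$ is within $B:=R+3\tau$ of a point
$p_j\in[x_0,x_r]$, where we take $p_0=x_0$ and $p_r=x_r$. The segments
$[p_{j-1},p_j]$ cover $[x_0,x_r]$. By convexity, each lies within $B$ of
$[x_{j-1},x_j]$, which is a $\Phi$-translate of $[x,a_jx]$.

Suppose that $f$ is hyperbolic. Then the segments $[x,f^kx]$ and $[x,h^kx]$ stay
within bounded distance of the axes of $f$ and $h$, and hence of the orbit
$\Phi x$. So there is $B'$, independent of $\gamma$, such that $[x,\gamma x]$
lies within $B'$ of $\Phi x$. Cutting $[x,\gamma x]$ into pieces of length at
most $1$, we write $\gamma$ as a product of at most $d(x,\gamma x)+1$ elements of
$\Phi$ that move $x$ by at most $2B'+1$. By discreteness there are finitely many
such elements. Thus the word length of $\gamma$ is bounded by a linear function
of $d(x,\gamma x)$, and the orbit map is a quasiisometric embedding.
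\end{proof}

\section{Conclusion}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $S=\{1,f^{\pm1},g^{\pm1}\}$ and let $m$ be as in Corollary \ref{cor:long}.
Choose $w\in S^{2m}$ of maximal translation length. Then
$\tau(w)\ge\max\{c,\tau(f)\}$. Let $A$ be the axis of $w$. If $fA=A$, then
$gA\ne A$ because $\Ga$ is nonelementary, and $f$ does not preserve $gA$ because
it preserves only one geodesic. In that event we replace $w$ by $gwg^{-1}$.

Now \eqref{eq:hyp} holds, and Theorem \ref{thm:free} applies to $f$ and
$h=w^{4n+48}$. The word length of $h$ is at most
\[
\mathcal L=8(n+12)\,m+2,
\]
which depends only on $n$ and $\kappa$.
\end{proof}

\begin{thebibliography}{BCG}

\bibitem[BGS]{BGS} W. Ballmann, M. Gromov, V. Schroeder, \emph{Manifolds of
nonpositive curvature}, Progress in Mathematics 61, Birkh\"auser, 1985.

\bibitem[Be]{Be} J. Behrstock, \emph{Asymptotic geometry of the mapping class
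group and Teichm\"uller space}, Geom. Topol. 10 (2006), 1523--1578.

\bibitem[BCG]{BCG} G. Besson, G. Courtois, S. Gallot, \emph{Uniform growth of
groups acting on Cartan--Hadamard spaces}, J. Eur. Math. Soc. 13 (2011),
1343--1371.

\bibitem[Bo]{Bo} B. H. Bowditch, \emph{Geometrical finiteness with variable
negative curvature}, Duke Math. J. 77 (1995), 229--274.

\bibitem[BF]{BF} E. Breuillard, K. Fujiwara, \emph{On the joint spectral radius
for isometries of non-positively curved spaces and uniform growth}, Ann. Inst.
Fourier 71 (2021), 317--391.

\bibitem[CS]{CS} N. Cavallucci, A. Sambusetti, \emph{Discrete groups of packed,
non-positively curved, Gromov hyperbolic metric spaces}, arXiv:2102.09829.

\bibitem[DKL]{DKL} S. Dey, M. Kapovich, B. Liu, \emph{Ping-pong in Hadamard
manifolds}, M\"unster J. Math. 12 (2019), 453--471; arXiv:1806.07020.

\bibitem[FT]{FT} K. Fujiwara, R. Tanaka, \emph{Drift and joint minimal
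displacement for groups acting on hyperbolic spaces}, arXiv:2610.19787.

\bibitem[Ma]{Ma} J. Mangahas, \emph{Uniform uniform exponential growth of
subgroups of the mapping class group}, Geom. Funct. Anal. 19 (2010), 1468--1480.

\bibitem[M1]{M1} G. J. Martin, \emph{On discrete M\"obius groups in all
dimensions: a generalization of J{\o}rgensen's inequality}, Acta Math. 163
(1989), 253--289.

\bibitem[M2]{M2} G. J. Martin, \emph{On discrete isometry groups of negative
curvature}, Pacific J. Math. 160 (1993), 109--127.

\bibitem[WY]{WY} R. Wan, W. Yang, \emph{Uniform exponential growth for groups
with proper product actions on hyperbolic spaces}, arXiv:2307.08400.

\end{thebibliography}

\end{document}
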